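# Sharp spectral asymptotics for the 2-dimensional Schrödinger operator with a strong degenerating magnetic field. A stationary approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Ivrii's remainder estimate $O(\mu^{-1/\nu}h^{-1}+1)$ for $\mu\ge C_0h^{-1}$, when the magnetic field vanishes to order $\nu-1$ on a curve. The proof uses neither propagation of singularities nor Tauberian theorems. Two of the original formulae need an extra term. Some cases of the original results, listed in subsection 1.1, are not covered.

## 1. Preliminaries

### 1.1 Introduction

In [I2] Ivrii studies, for $h\to0$, $\mu\ge C_0h^{-1}$ and $l=0,1,\dots$, the operator

$$H=2A=\sum_{j,k}P_jg^{jk}P_k-(2l+1)\mu hF-W,\qquad P_j=hD_j-\mu V_j,\tag{1.1}$$

where $F=(\partial_1V_2-\partial_2V_1)\sqrt{\det(g^{jk})}$. The coefficients are smooth in the unit ball, and the self-adjoint realization is arbitrary. The function $Fx_1^{1-\nu}$ is smooth and positive, with an integer $\nu\ge2$.

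Let $\theta=1_{(0,\infty)}$ and $E=\theta(-H)$. The quantity of interest is
$$\mathcal N=\operatorname{Tr}\psi E=\int e(x,x,0)\psi(x)\,dx .$$
After a partition of unity, $\psi$ is real and supported in a small fixed neighbourhood of the point $0\in\Sigma=\{x_1=0\}$.

Write $v(t)=t^\nu/\nu$. In geodesic coordinates $(r,x')$ normal to $\Sigma$, the magnetic form is $k\,r^{\nu-1}dr\wedge dx'$ with $k>0$. Put $k_0=k(0,x')^{1/(\nu+1)}$ and define new coordinates by $dx_2=k_0\,dx'$ and $v(x_1)=k_0^{-1}\int_0^rk\,r^{\nu-1}dr$. After a gauge transformation $P_1=hD_1$, $P_2=hD_2-\mu v(x_1)$, and

$$H=\alpha\Big(P_1b^{-1}P_1+(P_2+P_1\beta)\,b\,(P_2+\beta P_1)-(2l+1)\mu hx_1^{\nu-1}\Big)\alpha-W+h^2w.\tag{1.2}$$

Here $\alpha,b>0$, $b|_\Sigma=1$ and $\beta|_\Sigma=0$. I write $\beta=c\sin x_1$ and $f=\alpha^2=Fx_1^{1-\nu}$. The smooth functions $\alpha,b,c,W,w$ are extended to $\mathbb R^2$, constant outside a compact set.

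Let $\mathrm e(x_1,y_1;x_2,\xi_2)$ be the kernel of $\theta(-\mathbf a)$, where

$$\mathbf a=\alpha\Big(P_1b^{-1}P_1+b(\xi_2-\mu v)^2-(2l+1)\mu hx_1^{\nu-1}\Big)\alpha-W+h^2\omega .\tag{1.3}$$

The smooth function $\omega(x)$ does not depend on $\mu,h$ and is fixed in (3.4). Up to the change of variables and an $O(h^2)$ potential, $\frac12\mathbf a$ is the operator (6.19) of [I2]. Put

$$\mathcal F=\frac1{2\pi h}\iint\mathrm e(x_1,x_1;x_2,\xi_2)\psi\,dx\,d\xi_2,$$
$$\mathcal E^{\rm MW}=\frac{\mu|x_1|^{\nu-1}}{2\pi h}\sum_{n\ge0}\theta\big(W+(2l+1)\mu hF-(2n+1)\mu h|F|\big).$$

The model quantities $\mathcal F_0,\mathcal E_0^{\rm MW}$ are obtained by taking $\omega=0$ and restricting $\alpha,b,W$ to $\Sigma$. Let $a_n(\eta)$ be the eigenvalues of $D^2+(\eta-v(X))^2-(2l+1)X^{\nu-1}$. I assume one of the following conditions:

- **(a)** $\partial_2(W/f)(0)\ne0$.
- **(b)** $W(0)<0$ and $\mu h^\nu$ is small.
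- **(c)** $W(0)\ne0$ and $\mu h^\nu$ is large.
- **(d)** $W(0)\neq0$, $\mu h^\nu\asymp1$, and each $\Lambda=(\mu h^\nu)^{2/(\nu+1)}a_n(\eta)-(W/f)(0,x_2)$ satisfies $|\Lambda|+|\nabla\Lambda|\ge\epsilon$ for bounded $\eta$.

Conditions (a) and (d) are (6.5) and (7.3) of [I2] in the present normalization.

The main results are Theorems 3.4 and 4.1. The first gives $\mathcal N=\mathcal F+O(\mu^{-1/\nu}h^{-1}+1)$ and corresponds to Theorems 8.9(i) and 8.11 of [I2]. The second replaces $\mathcal F$ by the magnetic Weyl and model terms. It corresponds to Theorems 6.11, 6.17, 7.3, 7.4, 8.10(i) and 8.12, with the model terms always integrated against $\psi(x)$, as in (6.47) there. Two terms are new: $h^2\omega$ and, for even $\nu$, a multiple of $\log h$. Remark 4.2 shows that the statements are false without them.

**The following parts of [I2] are not proved here.**

1. Theorem 6.10 ($W>0$, $\mu h^\nu$ small) near critical points of $W/f$ on $\Sigma$. This case rests on the analysis of periodic trajectories in [I1].
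2. The remainder $O(1)$ when $l\ge1$, $\mu\ge\epsilon h^{-2\nu-1}$ and some $a_n$ has a multiple zero. Theorem 4.1 does cover this case.
3. The refinements 8.9(ii) and 8.10(ii),(iii).

The proof in [I2] depends on [I1] and on the theory for non-degenerate fields; none of this is used below. The subject is also treated in [I3, Ch. 14], but my comments concern only the text of [I2].

Several ingredients are known. The closest method is the stationary approach by almost analytic deformation in [DS, Ch. 12] and [ADF]. Proposition 1.3 combines this idea (see also [JMP]) with spectral averaging [CHM], [DKM]. Proposition 1.2 is an inequality of Davis–Kahan type [DK]. Rescaling combined with parity is familiar from Bergman kernels [DLM]. The band reduction is the space-adiabatic construction [PST], applied to vanishing fields in [B]. The guiding-centre correction of subsection 2.2 is classical and appears in [I1].

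Section 2 treats the zone where many Landau levels are present. Section 3 treats the zones with boundedly many levels, and section 4 computes the principal part. The appendix concerns one-dimensional operators.

**Conventions.** Put
$$\lambda=\mu/h,\qquad\gamma_0=\lambda^{-1/(\nu+1)},\qquad\gamma_1=(\mu h)^{-1/(\nu-1)}.$$
The sign $\equiv$ means equality up to a *negligible* term $O(\lambda^{-N})$, with $N$ as large as desired. I take for granted the scalar and operator-valued Weyl calculus in the classes $S(M)$ [DS, Ch. 7–9, 13]: composition, norm bounds, Gårding's inequality, Beals's theorem and the Helffer–Sjöstrand formula.

### 1.2 Rescaling

All zones are described by one family of operators. Put
$$T=t+\sigma X_1,\qquad \mathsf P=D_2-\frac{v(T)-v(t)}\sigma,\qquad B=c\sin(sT),$$

$$\mathcal H=\alpha\Big(D_1b^{-1}D_1+(\mathsf P+D_1B)b(\mathsf P+BD_1)-(2l+1)T^{\nu-1}\Big)\alpha-mW+\sigma^2\big(\gamma^2\omega+s^2(w-\omega)\big).\tag{1.4}$$

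The coefficients are evaluated at $(\gamma T,\,y+s\sigma X_2)$, and the parameters $t,y,\gamma,s,\sigma,m$ are independent. Their *physical values* satisfy

$$s=\gamma,\qquad\lambda\gamma^{\nu+1}\sigma^2=1,\qquad m=\ell^2/h^2,\quad\text{where }\ell=\gamma\sigma .$$

For these values, the substitution $x=(\gamma t,y)+\ell X$ and a gauge transformation turn $mH$ into $\mathcal H$. They turn $D_{x_2}$ into $\lambda\gamma^\nu(v(t)+\sigma D_2)$.

At $s=0$ the family gives the operators (1.3), and at $s=\gamma=0$ it gives the model. At $\sigma=0$ it is a Landau Hamiltonian whose levels and density of states do not depend on $s$. Moreover, it is invariant under two reflections:

$$(X,\sigma)\mapsto(-X,-\sigma);\qquad(X_2,s)\mapsto(-X_2,-s)\ \text{ with complex conjugation.}\tag{1.5}$$

Suppose $\Phi$ is smooth, even in $s$ and in $\sigma$, and independent of $s$ at $\sigma=0$. Taylor's formula gives

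$$\Phi-\Phi|_{s=0}=s^2\sigma^2\Phi_1,\qquad\Phi_1\text{ smooth and even in }s\text{ and in }\sigma.\tag{1.6}$$

This observation takes the place of the successive approximations of [I2].

### 1.3 Spectral projectors

**Proposition 1.1.** *Let $r(z)\in D(H)$ be holomorphic for $\operatorname{Re}z\le\epsilon$, and let $\|E((H-z)r(z)-u)\|\le\delta\langle z\rangle^{-1}$. Then $\|Eu\|\le C_\epsilon\delta$.*

*Proof.* Apply $1_{[-L,0)}(H)(H-z)^{-1}$ to $(H-z)r-u$. Integrate over the boundary of $\{\operatorname{Re}z\le\epsilon,\ |z|\le2L\}$, and let $L\to\infty$. ∎

The operator $\mu^{-2}H$ is a $\lambda^{-1}$-differential operator. Its principal symbol is non-negative and vanishes only on $\{\xi_1=0,\ \xi_2=v(x_1)\}$. Let $\psi_0$ be a cut-off in the chart. Let $\chi\in C_0^\infty(\mathbb R^4)$ equal 1 near the part of this set lying over $\operatorname{supp}\psi_0$. The elliptic parametrix and Proposition 1.1 give

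$$E\psi_0\big(1-\chi(x,D/\lambda)\big)D^k\equiv0,\qquad\text{hence}\qquad\|E\psi_0D^k\|_1\le\lambda^{C_k}.\tag{1.7}$$

In particular, errors that are negligible in operator norm will also be negligible in traces.

Fix $\psi_0=1$ near $\operatorname{supp}\psi$, and let $\xi=\xi_2/h$. For a real cut-off $\chi(\xi)$ put
$$\mathcal N(\chi)=\operatorname{Re}\operatorname{Tr}\big(E\psi_0\chi(D_2)\psi\big),$$
and define $\mathcal F(\chi)$ by inserting $\chi$ into $\mathcal F$. Apply (1.7) to $H$ and to $\mathbf a(y,hD_2)$ with $y$ fixed. If $\operatorname{supp}\psi$ is small, the zone $|\xi|\ge\epsilon\lambda$ is then negligible in both quantities.

**Proposition 1.2.** *Let $K$ be self-adjoint and $E'=\theta(-K)$. Let $J$, $JK$, $HJ$ be Hilbert–Schmidt, and put $R=HJ-JK$ and $\Delta(J)=\|EJ-JE'\|_2$. For two such operators,*

$$|\operatorname{Tr}J_1^*EJ_2-\operatorname{Tr}J_1^*J_2E'|\le\Delta(J_1)\Delta(J_2).\tag{1.8}$$

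*For every $\delta>0$,*

$$\Delta(J)^2\le\|J1_{|K|\le\delta}\|_2^2+\|RK^{-1}1_{|K|>\delta}\|_2^2.\tag{1.9}$$

*In particular, if $\|J1_{|K|\le\tau}\|_2^2\le n\tau$ and $\|R1_{|K|\le\tau}\|_2^2\le n\delta^2\tau$ for $\tau\ge\delta$, then $\Delta(J)^2\le3n\delta$. This implication also holds with all squared norms averaged over a parameter.*

*Proof.* Left multiplication by $H$ and right multiplication by $K$ are commuting self-adjoint operators $\tau,\tau'$ on the Hilbert–Schmidt class. The map $J\mapsto EJ-JE'$ is the function $g=\theta(-\tau)-\theta(-\tau')$ of them. Now $g=g^3$ gives (1.8), and $|g|\le\min(1,|\tau-\tau'|/|\tau'|)$ gives (1.9). The last assertion follows by integration by parts in the spectral variable. ∎

**Proposition 1.3.** *Let $K(y,p)$ be self-adjoint Weyl operators, uniformly bounded below. Assume, uniformly in the parameters:*

- *$\partial_y^jK\in S(M_0)$ for all $j\geq 0$ and $(K+i)^{-1}\in S(M_0^{-1})$, with $M_0\ge1$;*
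- *$\partial_y^j\partial_p^kK\in S(\langle X,\Xi\rangle^{N_k})$ for $k\neq0$;*
- *$\pm\partial_yK\ge\epsilon-CK^2$, with a fixed sign.*

*Let $u_1,u_2\in\mathcal S$ be smooth in $(y,p)$ and compactly supported in $y$. Then*
$$\int\langle\theta(\tau-K)u_1,u_2\rangle\,dy$$
*is smooth in $(\tau,p)$ for small $|\tau|$. Each derivative is bounded by seminorms of $u_1,u_2$ times a polynomial in the seminorms from the second hypothesis.*

*Proof.* Take the sign $+$ and a small $z$ with $\operatorname{Im}z<0$. Extend every function $G$ of $y$ to $y+i\eta$, $0\le\eta\le\eta_0$, by $\tilde G=\sum_{j\le k}(i\eta)^j\partial_y^jG/j!$.

If $\|u\|=1$ and $\|(\tilde K-z)u\|\le\eta$, then $\|Ku\|$ is small, and so
$$\operatorname{Im}\langle(\tilde K-z)u,u\rangle\ge\epsilon\eta/2 .$$
The same argument applies to the adjoint. Hence $R=(\tilde K-z)^{-1}$ is $O(\eta^{-1})$ from $L^2$ to $D(K)$. Commuting with $X$ and $D$ shows that $R$ acts on $\mathcal S$ with bounds polynomial in $\eta^{-1}$.

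Any $(z,p)$-derivative of $\langle(K-z)^{-1}u_1,u_2\rangle$ is a sum of terms $\langle RB_1R\cdots B_jRu_1',u_2'\rangle$, with $B_i$ derivatives of $K-z$. Extend each factor as above, using $y-i\eta$ in $u_2'$. The result has $\bar\partial$-derivative $O(\eta^{k-N})$, with $N$ independent of $k$. Take $k\ge N$ and move the $y$-integral to $\eta=\eta_0$ by Stokes' formula. The integral is then bounded uniformly in $z$. Adjoints handle $\operatorname{Im}z>0$.

Finally, integrate the averaged resolvent over a circle through $\tau$ that encloses the spectrum below $\tau$. ∎

## 2. Central zone: $\mu\le h^{-\nu}$

In this section (a) holds, $\mu\le h^{-\nu}$, and $\chi(\xi)=\chi^0(\xi/\lambda\gamma_1^\nu)$ with $\chi^0\in C_0^\infty$. The constant $C_0$ is large, so $\gamma_1$ is small.

### 2.1 Comparison operators

Let $\Theta\ge0$ be smooth, zero on a large interval containing $\operatorname{supp}\chi^0$, and equal to $u^2$ for large $|u|$. Let $\vartheta$ be smooth and small, equal to the identity near 0, and constant near $\pm\infty$.

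Define $K$ from (1.4) as follows. Put $m=1$, replace $y+s\sigma X_2$ by $y+\vartheta(r+s\sigma X_2)$, and add $\alpha\,\Theta(v(t)+\sigma D_2)\,\alpha$. Here $y,\gamma,s$ are small, $|\sigma|\le1$ and $t,r\in\mathbb R$. The symmetries (1.5) persist.

**Proposition 2.1.** *For $g\in C_0^\infty$ supported near 0, the averaged kernel*

$$\Phi=\operatorname{Re}\int g(y)\,\big[\theta(\tau-K)\chi^0(v(t)+\sigma D_2)\big](0,0)\,dy$$

*is smooth in $(\tau,\gamma,s,\sigma)$ for small $|\tau|$. It and its derivatives are $O(\langle t\rangle^{-\infty})$, uniformly in $r$. The same holds with $\chi^0$ replaced by 1.*

*Proof.* Let $M^2=1+\Xi_1^2+\mathsf P^2+T^{2\nu}$, where $\mathsf P$ stands for its symbol. This is an order function, uniformly in the parameters. Since $v(t)+\sigma\Xi_2=v(T)+\sigma\mathsf P$, the symbol $k$ of $K$ satisfies
$$k\in S(M^2),\qquad k\ge\epsilon M^2-C,\qquad\partial_\Xi k\in S(M).$$
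Hence $(k+L)\#(k+L)^{-1}=1+O(L^{-1/2})$ in $S(1)$ for large $L$. So $K$ is self-adjoint and bounded below, its resolvent lies in $S(M^{-2})$, and $\phi(K)\in S(M^{-\infty})$ for $\phi\in C_0^\infty$.

Fix such a $\phi$ with $0\le\phi\le1$ and $\phi=1$ on the spectrum below 2. Parameter derivatives of $K$ lie in $S(M^N\langle X\rangle^N)$, so those of $\phi(K)$ lie in $S(M^{-\infty}\langle X\rangle^N)$. Also $\langle t,\Xi\rangle\le CM^\nu\langle X\rangle^\nu$. Therefore $u_1=\phi(K)\chi^0\delta_0$ and $u_2=\phi(K)\delta_0$ are smooth in the parameters and $O(\langle t\rangle^{-\infty})$ in $\mathcal S$. The kernel in question is $\langle\theta(\tau-K)u_1,u_2\rangle$.

Put $\varrho=\partial_y\log\alpha$. Because $b=1$ on $\Sigma$ and $B=O(sT)$,

$$\partial_yK=\varrho K+K\varrho-\big(f\,\partial_2(W/f)\big)\big|_{x_1=0}\quad\text{modulo }(|\gamma|+|s|)\,S(M^3).$$

By (a), $\pm\partial_yK\ge\epsilon-CK^2$, and Proposition 1.3 applies. The seminorms in its second hypothesis grow only polynomially in $t$. ∎

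### 2.2 Estimates

Take the physical values with $\gamma=\gamma_1$, so that $\ell=h$. For fixed $y$, the operators $K$ are copies of one operator $K_y$, rescaled about the points $(\gamma_1t,y+r)$. If $y$ and $\operatorname{supp}\psi_0$ are small, then $K_y=H+\alpha\Theta\alpha$ on functions supported near $\operatorname{supp}\psi_0$.

I average in $y$ against a smooth probability density $\rho$ and write $K$ for $K_y$. For any weight $\varpi(x)$, Proposition 2.1 gives

$$\int\rho(y)\,\|\varpi\,\phi(K)1_{|K|\le\tau}\|_2^2\,dy\le Ch^{-2}\tau\int\varpi^2dx .\tag{2.1}$$

For $\tau$ not small, this is simply the bound on the kernel of $\phi(K)^2$.

**Proposition 2.2.** $|\mathcal N(\chi)-\mathcal F(\chi)|\le C\mu^{-1/\nu}h^{-1}$.

*Proof.* (i) Split $\chi$ into pieces $\chi_\delta$, $\delta=2^{-j}h$. For $j=0$ the piece lives in $|\xi|\le2/h$, and for $j\ge1$ in $|\xi|\asymp1/\delta$. Put
$$\gamma_\delta=(\lambda\delta)^{-1/\nu},\qquad n=\gamma_\delta h^{-2},\qquad\varpi=\langle x_1/\gamma_\delta\rangle^{-1}\langle x_2\rangle^{-1}.$$
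Then
$$h\le\gamma_\delta\le C\gamma_1,\qquad h^2/\gamma_\delta\le C\delta,\qquad\sum_\delta n\delta\le C\mu^{-1/\nu}h^{-1}.\tag{2.2}$$

Write $G=\mathcal O(a)$ if $G\in aS(M^N\varpi)$ for some $N$, in the variables $x/h$. Let $\tilde\phi\in C_0^\infty$ equal 1 on $\operatorname{supp}\phi$. Then $\|G\tilde\phi(K)\varpi^{-1}\|\le Ca$, and (2.1) gives, on average,

$$\|G\phi(K)1_{|K|\le\tau}\|_2^2\le Ca^2n\tau.\tag{2.3}$$

Let $G_1=\psi\chi_\delta(D_2)$, and define $G_2$ in the same way with slightly larger cut-offs. Then $\mathcal N(\chi_\delta)\equiv\operatorname{Re}\operatorname{Tr}G_1^*EG_2$. On $\operatorname{supp}\chi_\delta$ one has $|x_1/\gamma_\delta|^\nu\le CM$. Hence $G_i=\mathcal O(1)$ and $[K,G_i]=\mathcal O(h)$. All terms below that contain $\Theta$ are negligible, because the supports in $\xi$ are at distance at least $\epsilon/h$.

(ii) I next cut off high energies. Let $\phi_1\in C_0^\infty(-\infty,2)$ equal 1 on the spectrum below 1. For $\operatorname{Re}z\le\frac12$, the operator $(K-z)^{-1}(1-\phi_1(K))$ is $O(\langle z\rangle^{-1})$ in $S(1)$, and so are its $x_2$-derivatives. Apply Proposition 1.1 to
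$$r(z)=\psi_0(K-z)^{-1}(1-\phi_1(K))G_i.$$
The errors contain $[H,\psi_0]$ or $\Theta$, so they are negligible by disjointness of supports and (1.7). Thus $EG_i\equiv E\psi_0\phi_1(K)G_i$. Up to negligible terms,
$$\|EG_i1_{K\ge2}\|_2^2\le\|[\phi_1(K),G_i]\|_2^2\le Ch^2n\le Cn\delta .$$
So $G_i$ can be replaced by $J_i=G_i\phi(K)$ at the cost $O(n\delta)$.

(iii) I claim that $\Delta(J_i)^2\le Cn\delta$ on average. For $\delta=h$ this follows from (2.3) and Proposition 1.2.

For $\delta<h$, choose a cut-off $\psi_\delta(x_1)$ to $|x_1|\asymp\gamma_\delta$ such that $|P_2|\ge\epsilon h/\delta$ on the support of $(1-\psi_\delta)\chi_\delta$. Put
$$Y=\frac{\psi_\delta}{\mu x_1^{\nu-1}}\big(\partial_2\psi\,P_1-\partial_1\psi\,P_2\big)\chi_\delta(D_2)=\mathcal O(a),\qquad a=\delta\gamma_\delta/h.$$
Since $i[P_2,P_1]=\mu hx_1^{\nu-1}$,
$$i[K,Y]=2h\psi_\delta\sum g^{jk}\partial_j\psi\,P_k\chi_\delta+\mathcal O(\delta).$$
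Indeed, a derivative falling on the coefficients of $Y$, on $g^{jk}$, on $W$ or on $\chi_\delta$ gives $\mathcal O(\delta)$. A derivative of the field gives $\mathcal O(h^2/\gamma_\delta)$.

The same formula without $\psi_\delta$ holds for $i[K,G_1]$, and the factor $(1-\psi_\delta)\chi_\delta$ gains $\delta/h$. Hence
$$[K,G_1-Y]=\mathcal O(\delta),\qquad[K,Y]=\mathcal O(h).$$
Proposition 1.2 now gives
$$\Delta\big((G_1-Y)\phi(K)\big)^2\le Cn\delta,\qquad\Delta\big(Y\phi(K)\big)^2\le Cna^2\cdot h/a\le Cn\delta .$$
The argument for $G_2$ is identical.

(iv) By (1.8) and (2.2), up to the asserted error $\mathcal N(\chi)$ equals

$$\int\rho\,\operatorname{Re}\operatorname{Tr}\big(\psi\,\theta(-K_y)\chi(D_2)\big)dy=h^{-2}\gamma_1\iint\Phi\,dt\,dr,\tag{2.4}$$

where $\tau=0$ and $g(y)=\rho(y)\psi(\gamma_1t,y+r)$. Keep $g$ fixed and vary the parameters in $K$. At $s=0$ the right side of (2.4) is $\mathcal F(\chi)$. By (1.6) the difference is $O(h^{-2}\gamma_1s^2\sigma^2)=O(\gamma_1)$. ∎

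## 3. Outer zone and core

### 3.1 Reduction to scalar symbols

The rest of $\{|\xi|\le\epsilon\lambda\}$ is covered by zones of three kinds.

- **The outer zone.** Here $\xi=\lambda v(\gamma)$ and $t=1$, with $\gamma>0$ if $\nu$ is even. The physical values of $\gamma,\sigma,m$ are small, except that under (b) $m$ is only bounded.
- **The core.** Here $\gamma=\gamma_0$, $\sigma=1$, $t=0$, and $\eta=\gamma_0\xi$ and $m$ are bounded. The core replaces the central zone under (c), under (d), and under (a) with $\mu\ge h^{-\nu}$.
- **Forbidden zones.** These are the mirror image of the outer zone for even $\nu$, and $\{|\xi|\le\epsilon\lambda\gamma_1^\nu\}$ under (b).

The cut-offs $\chi$ are chosen as smooth functions of $(\gamma,\sigma^2,m)$ or of $\eta$. I write $y=x_2$ and $X=X_1$.

The Weyl symbol of $H$ with respect to $x_2$ is $m^{-1}\mathbf h$. Here $\mathbf h$ is the symbol of $\mathcal H$ at $X_2=0$ and $\Xi_2=0$ (in the core, $\Xi_2=\eta$). Since $|T|^\nu\le C(1+|\sigma\mathsf P|)$, we have $\mathbf h+C\asymp D^2+\mathsf P^2+1$ as forms. The derivatives $\partial_y$ and $\ell^{-1}\partial_\xi$ of the symbol, at fixed $x_1$ and of any order, are form-bounded by $m^{-1}(\mathbf h+C)$.

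In the outer zone, at $\sigma=0$, the operator $\mathbf h$ is a harmonic oscillator with eigenvalues
$$2(n-l)f(\gamma,y)-mW(\gamma,y).\tag{3.1}$$
For even $\nu$ and $\sigma\neq0$ there is a second well at $T=-1$, with levels near $2(n+l+1)f-mW$. Localization to the wells shows that the eigenvalues with $n\le l$ are uniformly isolated and close to (3.1), while the rest of the spectrum is at least $\epsilon$. I retain these $l+1$ bands. In the core all eigenvalues are simple, and I retain finitely many so that the others exceed 1.

Consider the resolvent of $\mathbf h$ on a small circle around a retained eigenvalue. Commuting with powers of $X$ bounds it uniformly on each space $\langle X\rangle^{-N}L^2$. The differential equation then bounds it on $\mathcal S$. Parameter derivatives of $\mathbf h$ have polynomially bounded coefficients, so the resolvent identity shows that the resolvent is smooth on $\mathcal S$, also across $\sigma=0$.

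Hence the eigenvalues, the normalized eigenfunctions $U_n$ and the reduced resolvents are smooth. I define $U_n$ by projecting the real eigenfunction for $\gamma=s=0$ (and $\sigma=0$ in the outer zone). It then respects (1.5) up to sign.

In the outer zone $d\gamma/d\xi=\ell^2$. So differentiation of $|\ell|^{-1/2}U(X)$ at fixed $x_1$ acts on $U$ as

$$\partial_\xi=s\sigma\Big(-\partial_X+\sigma\big[\tfrac{\nu-1}2(X\partial_X+\tfrac12)+\gamma\partial_\gamma+s\partial_s-\tfrac{\nu+1}2\sigma\partial_\sigma-(\nu-1)m\partial_m\big]\Big).$$

In the core $\partial_\xi=s\partial_\eta$. I use these formulae to define the Moyal product $\#$ for all parameter values. It respects (1.5), and its $j$-th term contains $(s\sigma)^j$. At physical values $|s\sigma|=|\ell|\le\gamma_0$. Formal identities modulo a high power of $s\sigma$ therefore give operator identities modulo negligible terms.

There are symbols $u_n=U_n+O(s\sigma)$ and real symbols $p_n$, with $u_n$ and $mp_n$ smooth, such that to any prescribed order

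$$m^{-1}\mathbf h\,\#\,u_n=u_n\#p_n,\qquad u_n^*\#u_{n'}=\delta_{nn'}.\tag{3.2}$$

To see this, suppose the errors for $n=n'$ are $(s\sigma)^jm^{-1}e$ and $(s\sigma)^je'$, and let $\mathbf r$ be the reduced resolvent. Add $(s\sigma)^jm^{-1}\langle e,U_n\rangle$ to $p_n$, and subtract $(s\sigma)^j(\mathbf re+\frac12e'U_n)$ from $u_n$. This gains one order and preserves (1.5). The symbol $p_n=u_n^*\#m^{-1}\mathbf h\#u_n$ is real to the same order. For $n\ne n'$, the symbol $k=u_n^*\#u_{n'}$ satisfies $p_n\#k=k\#p_{n'}$, so it vanishes order by order.

Take $\psi_0=1$ near all points $(\gamma,y)$ involved, and let $V_n=\psi_0u_n^w$, with $u_n$ cut off outside the zone. Let $\mathbf k$ be the self-adjoint part of $\chi\#\psi$, and put $q_n=u_n^*\#\mathbf k\#u_n$.

**Proposition 3.1.** *In the outer zone and the core, $\mathcal N(\chi)\equiv\sum_n\operatorname{Tr}(q_n^wV_n^*EV_n)$. In a forbidden zone, $\mathcal N(\chi)\equiv0=\mathcal F(\chi)$.*

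*Proof.* Let $\Pi=\sum u_n\#u_n^*$. For $\operatorname{Re}z\le\epsilon$, the symbol
$$m^{-1}\mathbf h+C\,\Pi\#m^{-1}\#\Pi-z$$
has an invertible leading term. Its formal inverse $G(z)$ commutes with $\Pi$. By the form bounds above, the $j$-th term of $G(z)$ is $O(|\ell|^j\langle z\rangle^{-1})$ on $L^2$.

Apply Proposition 1.1 to $r(z)=\psi_0(G\#(1-\Pi)\#\mathbf k)^w$. The composition errors are negligible as maps into $H^{-2}_{\rm loc}$, which suffices by (1.7). The term $E[H,\psi_0]$ is negligible by pseudolocality in $y$ and by (1.7) in $x_1$. Thus $E\psi_0((1-\Pi)\#\mathbf k)^w\equiv0$, and $\mathbf k$ may be replaced by $\Pi\#\mathbf k\#\Pi$.

For $n\ne n'$, solve $u_n^*\#\mathbf k\#u_{n'}=p_n\#k-k\#p_{n'}$ order by order. The corresponding term is $\operatorname{Tr}E[H,V_nk^wV_{n'}^*]=0$.

In a forbidden zone $\mathbf h\ge\epsilon(D^2+\mathsf P^2+1)$, and the same proof works with $\Pi=0$. In the mirror zone this inequality holds because $|\mathsf P|=(1+T^\nu)/\nu\sigma$. Under (b), take $\gamma=\gamma_1$ and $m=1$, and use $W(0)<0$ and $|T|^\nu\le C(\epsilon+\sigma|\mathsf P|)$. ∎

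Let $\Lambda_n$ be the eigenvalues of $\mathbf a$, and put $Q_n=\langle\psi U_n,U_n\rangle|_{s=0}$. Then $2\pi\mathcal F(\chi)=\sum_n\iint\chi Q_n\theta(-\Lambda_n)\,dy\,d\xi$. By (1.6), or by evenness in $s$ alone in the core,

$$p_n=\Lambda_n+h^2R_n,\qquad q_n=\chi Q_n+O(\ell^2),\tag{3.3}$$

with $R_n$ smooth in the parameters.

In the outer zone, let $R^0(\gamma,y)$ be the value of $R_l$ at $\sigma=m=0$, $s=\gamma$, computed with $w=\omega=0$. First-order perturbation theory shows that the last term of (1.4) adds $w-\omega$ to this value. I therefore choose, near 0,

$$\omega=w+R^0,\qquad\text{so that}\qquad h^2R_l=O\big(\ell^2(1+\kappa)\big),\quad\kappa=\sigma^2/m=h^2/\gamma^2.\tag{3.4}$$

### 3.2 Estimates. I

Fix a band, drop the index $n$, and put
$$\mathcal R(q)=\operatorname{Tr}(q^wV^*EV)-\frac1{2\pi}\iint q\,\theta(-p)\,dy\,d\xi .$$

A *cell* is a rectangle $\{|y|<\epsilon,\ |\xi-\xi_0|<d\}$ with $d\ge\epsilon\gamma_0^{-1/2}$ and the following property. For some $L\ge1$, the function $p/L$ is bounded in $C^\infty$ in the variables $(y,\xi/d)$, and $|p/L|+|\nabla(p/L)|\ge\epsilon$. The cell is *elliptic* if $|p/L|\ge\epsilon$.

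**Proposition 3.2.** *If $q$ is bounded in $C_0^\infty$ of a cell, then $\mathcal R(q)=O(1)$. In an elliptic cell $\mathcal R(q)=O(1/d)$.*

*Proof.* Work in the variables $y$ and $\eta=(\xi-\xi_0)/d$, with Planck constant $1/d$. We may assume that $q$ is supported in a small ball. Extend $p/L$ from this ball to $\tilde p\in S(1)$, and let $q_1=1$ near $\operatorname{supp}q$. Apply Proposition 1.2 to $H/L$ and $K=\tilde p^w$, with $J_1=Vq_1^w$ and $J_2=Vq^w$. Then $R\equiv V[K,q^w]$ for $J_2$, and likewise for $J_1$.

If $|p/L|\geq\epsilon$ on the ball, take $|\tilde p|\ge\epsilon/2$. Then $E'$ is 0 or 1, and $\Delta(J_i)^2\le C\|R\|_2^2\le C/d$.

Otherwise, after a rotation, $\partial_y(p/L)\ge\epsilon$ on the ball. Glue $p/L$ to its affine Taylor polynomial, and compose with a bounded increasing function equal to the identity near 0. This gives $\partial_y\tilde p\ge\epsilon/2-C\tilde p^2$. For a symbol $k$ write $k_\sigma=k^w(y+\sigma X,\eta+\sigma D)$, and let $u$ be the normalized Gaussian. At $\sigma=d^{-1/2}$,

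$$\operatorname{Tr}\theta(\tau-K)q^w=\frac d{2\pi}\iint\langle\theta(\tau-\tilde p_\sigma)q_\sigma u,u\rangle\,dy\,d\eta .$$

The vector $q_\sigma u$ decays rapidly in $(y,\eta)$. By Gårding's inequality and Proposition 1.3, the integral is smooth in $(\tau,\sigma)$ for every Schwartz symbol $q$. It is even in $\sigma$, so the trace equals its Weyl expression up to $O(1)$. Smoothness in $\tau$ supplies the hypotheses of Proposition 1.2 with $n=Cd$ and $\delta=1/d$. Hence $\Delta(J_i)=O(1)$. ∎

Summing this bound over dyadic cells would lose a logarithm. A virial identity prevents the loss.

**Proposition 3.3.** *Let $q$ be supported in a chain of cells $|\xi-\xi_*|\asymp2^j$ with $L=1$ and $|\partial_yp|\ge\epsilon$, and let $q$ be bounded in $C^\infty$ on each. Suppose $(\xi-\xi_*)\partial_\xi p$ and $(\xi-\xi_*)\partial_\xi q$ are $O(\varsigma_j)$ in $C^\infty$ of the $j$-th cell, with $\sum\varsigma_j\le C$. Then $\mathcal R(q)=O(1)$.*

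*Proof.* Put $g=(\xi-\xi_*)q/\partial_yp$. Then
$$\{g,p\}=\partial_\xi g\,\partial_yp-\partial_yg\,\partial_\xi p=q+O(\varsigma_j).$$
By Proposition 3.2 it is enough to estimate $\mathcal R(\{g_j,p\})$ for the dyadic pieces $g_j$ of $g$. The operator $\{g_j,p\}^w$ differs from $i(g_j\#p-p\#g_j)^w$ by $O(2^{-j})$ in trace norm. Moreover,
$$\operatorname{Tr}E[Vg_j^wV^*,H]=0,\qquad\iint\{g_j,p\}\theta(-p)=\iint\{g_j,\min(p,0)\}=0 .$$
So $\mathcal R(\{g_j,p\})=O(2^{-j})$. ∎

### 3.3 Estimates. II

It remains to list the cells and to replace $(p_n,q_n)$ by $(\Lambda_n,\chi Q_n)$. Replacing $q_n$ costs $C\int\ell^2d\xi=O(1)$. Replacing $p_n$ costs nothing in an elliptic cell, and at most

$$Cd\,L^{-1}\sup|h^2R_n|\tag{3.5}$$

in any other cell. Where $h^2R_n/L=O(\ell^2)$, these costs also sum to $O(1)$. There will be $O(\log\lambda)$ elliptic cells, and together they contribute $o(1)$.

**(i) Outer zone, $n<l$.** Use dyadic cells with $L\asymp1/m$. By (3.1) they are elliptic for small $m$. Under (b) there are also boundedly many cells with $m\asymp1$. In these, $\xi\partial_\xi p_n\asymp-1$ by (3.1), and $h^2\asymp\ell^2$.

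**(ii) Outer zone, $n=l$, $\kappa$ small.** By (3.1) and evenness in $\sigma$,

$$p_l=\kappa p'+p'',\qquad p'=\sigma^{-2}(mp_l)|_{m=0},\qquad p''=-W(0,y)+O(\gamma),\tag{3.6}$$

with $p',p''$ smooth. If $W(0)\ne0$, the dyadic cells are elliptic. Otherwise (a) gives $|\partial_yp_l|\ge\epsilon$. Proposition 3.3 then applies with $\xi_*=0$ and
$$\varsigma=|\gamma|+\sigma+m+\kappa,$$
because each summand is bounded and proportional to a non-zero power of $|\xi|$. The cost (3.5) is controlled by (3.4). If $\mu h^\nu$ is bounded, this case exhausts the outer zone once the central zone or the core is taken large enough.

In (iii) and (iv), $\mu h^\nu$ is large.

**(iii) Outer zone, $n=l\ge1$, $\kappa\ge\epsilon$.** Proposition A.1 gives $p'\asymp1$. Dyadic cells with $L\asymp\kappa$ are elliptic for large $\kappa$. In the boundedly many remaining cells $\xi\partial_\xi p_l\asymp-1$, and (3.4) applies.

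**(iv) Outer zone, $l=0$.** By Proposition A.2, $R^0=0$, so $\omega=w$. Absorb $h^2w$ into $W$. For odd $\nu$ we have $p'\equiv0$ and $h^2R_0=O(\ell^2)$. The argument of (ii) then covers the whole zone, without $\kappa$.

For even $\nu$ put $\zeta=\sigma^{-2}$. By Proposition A.2,
$$\Lambda_0=m^{-1}\Gamma e^{-S\zeta}+p''|_{s=0},\qquad\Gamma\asymp1,\qquad S=S_0+O(\gamma).$$
The first term is negligible unless $\zeta\le\log^2\lambda$, and there $\gamma\zeta=o(1)$. Define $\zeta_*=O(\log\lambda)$ by $e^{-S_0\zeta}=m$, and let $\xi_*$ be the corresponding frequency.

For $\zeta\le\zeta_*+C$ use cells of unit length in $\zeta$. They have $d\asymp1/\gamma$ and $L\asymp m^{-1}e^{-S_0\zeta}$. All but boundedly many are elliptic, and $\partial_\zeta p_0\asymp-1$ in the others. For larger $\zeta$ use cells dyadic in $\xi-\xi_*$. The exponential term is small and summable there, so the argument of (ii) applies with origin $\xi_*$.

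Finally, $h^2R_0=O(\ell^2+h^2e^{-0.8S_0\zeta})$. Since $m\le\gamma_0^2/h^2$, the second term adds at most $Ch^2\gamma_0^{-1}(\gamma_0/h)^{1.6}\le C$ to the sum of the costs (3.5).

**(v) Core.** Here
$$mp_n=f(0,y)a_n(\eta)-mW(0,y)+O(\gamma_0).$$
If $m\asymp1$, the core is one cell by (a) or (d). Now let $m$ be small.

For $l=0$, absorb $h^2w$ into $W$ as in (iv). By Proposition A.2 all bands are elliptic, except $n=0$ for odd $\nu$. That band has $p_0=-W+O(\gamma_0)$ and $h^2R_0=O(\ell^2)$, and it forms one cell with $L=1$.

For $l\ge1$ the functions $a_n$ are analytic. By (3.1) and Proposition A.1 they are non-zero for large $\eta$, so their zeros have finite order. Away from multiple zeros, use boundedly many cells with $L=1/m$.

Near a zero $\bar\eta$ of order $r\ge2$, put $\eta-\bar\eta=m^{1/r}\eta'$. For bounded $\eta'$,
$$p_n=\mathrm{const}\cdot f\,\eta'^{\,r}-W+O(m^{1/r}+h^2/\gamma_0).$$
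Suppose $h^2/\gamma_0=(\mu h^{2\nu+1})^{1/(\nu+1)}$ is small. Then $\{|\eta'|\le C\}$ is a cell by (a) or (c), with $L=1$ and $1/h\le d\le1/\gamma_0$. Its cost (3.5) is $O(1)$. The dyadic cells around it are elliptic.

Together with Proposition 2.2, this proves the following theorem.

**Theorem 3.4.** *Let $\mu\ge C_0h^{-1}$ and let one of (a)–(d) hold. If $l\ge1$ and $\mu\ge\epsilon h^{-2\nu-1}$, assume also that the real zeros of the $a_n$ are simple. Then*

$$|\mathcal N-\mathcal F|\le C\big(\mu^{-1/\nu}h^{-1}+1\big).$$

*Under (b) and (d) the right side can be replaced by $C$, and $\omega$ may be any smooth function.*

## 4. Calculations

**Theorem 4.1.** *Let $\mu\ge C_0h^{-1}$ and let one of (a)–(d) hold. There are constants $k_j,k'$, independent of $\mu$ and $h$, such that*

$$\Big|\mathcal N-\mathcal F_0-\int(\mathcal E^{\rm MW}-\mathcal E_0^{\rm MW})\psi\,dx-\sum_{2j+2\le\nu}k_j\mu h^{1+2j}-k'|\log h|\Big|\le C\big(\mu^{-1/\nu}h^{-1}+\mu h^\nu\big).$$

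*Moreover:*

*(i) $k'=0$ for odd $\nu$, and $k_j=k'=0$ if $W(0)\ne0$.*

*(ii) Under (b) the right side can be replaced by $C$.*

*(iii) Let $l=0$ and $\nu$ be odd, and form the principal part with $W-h^2w$ in place of $W$. Then $k_j=0$, and $\mu h^\nu$ can be replaced by 1.*

*Proof.* First, $\mathcal N$ may be replaced by $\mathcal F$. The extra hypothesis of Theorem 3.4 was used only in the core, and only when $\gamma_0\le Ch^2$. In that case the whole core contributes at most $C/\gamma_0\le C\mu h^\nu$ to either quantity.

It remains to compute, zone by zone,
$$\mathcal M(\chi)=\mathcal F(\chi)-\mathcal F_0(\chi)-\int\chi(\lambda v(x_1))(\mathcal E^{\rm MW}-\mathcal E^{\rm MW}_0)\psi\,dx .$$
Put $s=0$. Denote the parameter $\gamma$ of (1.4) by $\gamma'$, so that varying it does not affect $\psi$. The model corresponds to $\gamma'=0$ and the magnetic Weyl expression to $\sigma=0$. Thus $\mathcal M$ is a mixed second difference. It vanishes in the forbidden zones.

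*Central zone.* By Proposition 2.1 and evenness in $\sigma$, the mixed difference of (2.4) is $O(h^{-2}\gamma_1\cdot\gamma_1\sigma^2)=O(1)$.

Under (b), the same bound holds for the part $m\asymp1$ of the outer zone. Indeed, by 3.3(i) the integral of $\chi Q_n\theta(-\Lambda_n)$ over $(y,\gamma/\gamma_1)$ is smooth in the scales of $\gamma'$ and $\sigma$, and it is even in the latter.

*Zone $|\gamma|\ge C\gamma_*$, where $\gamma_*=\max(\gamma_1,h)$.* The function
$$\Psi=\sum_{n<l}\int Q_n\,dy+\int Q_l\,\theta(-\kappa p'-p'')\,dy$$
is smooth in the independent variables $(\gamma',\gamma,\sigma,m,\kappa)$ by 3.3(ii). It is even in $\sigma$ and independent of $m$ at $\sigma=0$. For $G=\Psi|_{\gamma'=\gamma}-\Psi|_{\gamma'=0}$ it follows that
$$G-G|_{\sigma=\kappa=0}=\gamma\sigma^2G_1(\gamma,\sigma,m,\kappa)+\gamma\kappa\,G_2(\gamma,\kappa),$$
with $G_1,G_2$ smooth. Since $d\xi=\lambda\gamma^{\nu-1}d\gamma$,

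$$2\pi\mathcal M(\chi)=\int\chi\,\Big(\frac{G_1}\gamma+\mu h\,\gamma^{\nu-2}G_2\Big)d\gamma .$$

For odd $\nu$ both signs of $\gamma$ occur, and I take $\chi$ even.

Since $G_1=G_1(0)+O(\varsigma)$, the first term is $O(1)$ for odd $\nu$. For even $\nu$ it is $G_1(0)|\log\gamma_*|+O(1)$. Replacing $\gamma_*$ by $h$ costs $O(\mu^{-1/\nu}h^{-1})$, so $k'=G_1(0)/2\pi$.

Expand $G_2$ in powers $\kappa^j$ with $2j+2\le\nu$. These terms give $k_j\mu h^{1+2j}$ once the lower cut-off is removed, which costs $C\mu h\gamma_*^{\nu-1}=C\max(1,\mu h^\nu)$. For even $\nu$ the Taylor remainder contributes $O(\mu h^{\nu+1}/\gamma_*)$. For odd $\nu$ it contributes $\mu h^\nu\int\chi G_3(\gamma,\kappa)\,d\gamma/\gamma$ with $G_3$ smooth. Both are $O(\mu h^\nu)$.

If $W(0)\ne0$, then $\Psi$ does not depend on $\kappa$, and it does not depend on $\gamma'$ at $\gamma=0$. Hence $G_2=0$ and $G_1(0)=0$.

*Zone $|\xi|\le C\lambda h^\nu$, when $\mu\ge\epsilon h^{-\nu}$.* Passing to the model changes $Q_n$ by $O(h)$. It changes the eigenvalues that can vanish by $O(h^2/|\gamma|)$, where $\gamma=\gamma_0$ in the core.

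The model eigenvalues $\Lambda^0$ always admit the cells of subsection 3.3, because the term $O(h^2/\gamma_0)$ is absent for them. In each cell the set $\{|\Lambda^0|\le\tau\}$ has measure $O(\tau d)$. Therefore
$$|\mathcal F(\chi)-\mathcal F_0(\chi)|\le C\sum d\,h^2/|\gamma|\le C\mu h^\nu .$$

For the magnetic Weyl terms put $u=\mu h|x_1|^{\nu-1}$. The Landau levels are $kuf-W$ with integer $k$, and their density is $Ch^{-2}|x_1|\,du\,dy$. For $k\neq0$, the occupation of a level differs from that in the model only where $|x_1|\le Cx_k$, with $x_k=\gamma_1|k|^{-1/(\nu-1)}$. It differs only on a $u$-interval of length $O(x_k/|k|)$. These levels contribute at most
$$Ch^{-2}\sum_{k\neq0}x_k^2/|k|\le C .$$
The level $k=0$ differs on a $y$-interval of length $O(|x_1|)$ and contributes $O(\mu h^\nu)$.

In case (iii) we have $p'=0$, so $G_2=0$ and one can take $\gamma_*=\max(\gamma_1,\gamma_0)$. In the core, the eigenvalues that can vanish then change by $O(\gamma_0)$. All errors in $\mathcal M$ become $O(1)$. ∎

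**Remark 4.2.** Both extra terms are necessary.

(i) Let $l=0$, $\nu$ be even, $g^{jk}=\delta^{jk}$, $V_1=0$, $V_2=v$ and $W=x_1+x_2$. Let $\psi$ equal 1 near 0 and be independent of $x_1$ near $\Sigma$. At $m=0$ the ground state is proportional to
$$e^{-X^2/2}\big(1-\tfrac{\nu-1}6\sigma X^3\big)+O(\sigma^2).$$
So at $m=\kappa=0$ and for small $\gamma$,
$$G=\gamma\langle TU_0,U_0\rangle=\gamma\big(1-\tfrac{\nu-1}4\sigma^2+O(\sigma^4)\big).$$
Hence $k'=-(\nu-1)/8\pi$. At $\mu\asymp h^{-\nu}$, the left side of (6.47) in [I2] is therefore unbounded.

(ii) Let $l=0$, $g^{11}=1$, $g^{12}=0$, $g^{22}=e^{2x_1x_2}$, $V_1=0$, $V_2=v$ and $W=x_2$. Let $\psi\ge0$ with $\psi(0)>0$. With $\omega=w$, the operator (1.3) is (1.1) with $x_2$ frozen, plus $\frac34h^2x_1^2e^{2x_1x_2}$. Dropping this term lowers all eigenvalues, and it lowers $\Lambda_0$ by an amount $\asymp h^2$ where $|\gamma|\asymp1$. It changes $Q_n$ only by $O(\ell^2)$. So $\mathcal F$ increases by at least $\epsilon\mu h-C$, and Theorem 8.11 of [I2] needs the correction.

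## Appendix A. One-dimensional operators

### A.1 The level $n=l$

**Proposition A.1.** *At $\gamma=s=\sigma=0$ one has $p'=\frac12(\nu-1)l(l+1)f$.*

This coefficient agrees with the one in [I2, Appendix A]. I derive it by classical Laplace–Darboux transformations.

*Proof.* Let $\gamma=s=m=0$, and let the eigenvalue of $\mathbf h/f$ be $k\sigma^2+O(\sigma^4)$. Work with formal series in $\sigma$. The eigenvalue equation is the case $j=0$ of
$$(-\partial+g_j)(\partial+g_j)u_j=N_ju_j,$$
with $g_0=-\mathsf P$ and $N_0=2lT^{\nu-1}+k\sigma^2+\dots$. For $j<l$, the next equation is satisfied by
$$u_{j+1}=N_j^{-1/2}(\partial+g_j)u_j,\qquad g_{j+1}=g_j-\tfrac12(\log N_j)',\qquad N_{j+1}=N_j-2g_{j+1}'.$$
By induction, modulo $\sigma^3$,
$$g_j'=T^{\nu-1}+\tfrac12j(\nu-1)\sigma^2,\qquad N_j=2(l-j)T^{\nu-1}+\big(k-\tfrac12j(j+1)(\nu-1)\big)\sigma^2 .$$
The leading term of $u_l$ is a Gaussian. Pairing the $l$-th equation with $\exp(-\int g_l)$ annihilates its left side. So the $\sigma^2$-coefficient of $N_l$ vanishes. ∎

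### A.2 The case $l=0$

**Proposition A.2.** *Let $l=0$ and $W=w=\omega=0$.*

*(i) For odd $\nu$, $p_0$ vanishes to every order in $s\sigma$, in the outer zone and in the core. Also $a_0=0$.*

*(ii) For even $\nu$, $a_0>0$. Put $\zeta=\sigma^{-2}$ and $S_0=4/(\nu+1)$. In the outer zone, to every order in $s\sigma$, one has $mp_0=O(e^{-0.9S_0\zeta})$ with all derivatives. Moreover*
$$m\Lambda_0=\Gamma e^{-S\zeta},$$
*where $S(\gamma,y)$ is smooth, $S(0,y)=S_0$ and $\Gamma\asymp1$. All derivatives of $\Gamma$ with respect to $\partial_y$, $\gamma\partial_\gamma$, $\sigma\partial_\sigma$ are bounded.*

Since $m$ enters (1.4) only through $mW$, this describes $mp_0$ at $m=0$ for any $W$.

*Proof.* We have $\mathcal H=Z^*Z$, where
$$Z=b^{-1/2}\big((1+ibB)\partial_X-b\mathsf P\big)\alpha .$$
Accordingly $m^{-1}\mathbf h=\mathbf z^*\#\mathbf z$, where $\mathbf z$ is the symbol of $m^{-1/2}Z$. Solve $\mathbf z\#u'=0$ order by order, integrating from $X=0$. Each term is $e^{-\varphi}$ times a function with polynomially bounded derivatives, where $\varphi'=-b\mathsf P/(1+ibB)$ and $\varphi(0)=0$.

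For odd $\nu$, $\operatorname{Re}\varphi\ge\epsilon X^2-C$, so $u'$ is a smooth family in $\mathcal S$. Put $\delta=0$ in this case. For even $\nu$ the inequality holds on $T\ge-1$. Cut $u'$ off in $-1<T<-0.9$. Then $m^{1/2}(\mathbf z\#u')=O(\delta)$ with all derivatives, where $\delta=e^{-0.45S_0\zeta}$.

Write $u'=u_0\#k+u^\perp$, where $k=u_0^*\#u'$ is invertible. The symbol $m^{-1}\mathbf h$ has a formal inverse on the complement of the band, so $u^\perp=O(\delta)$. The identity
$$(\mathbf z\#u')^*\#(\mathbf z\#u')=\bar k\#p_0\#k+(u^\perp)^*\#m^{-1}\mathbf h\#u^\perp$$
now gives $mp_0=O(\delta^2)$. The assertions on $a_0$ hold because $\exp\int(\eta-v)$ is square integrable exactly when $\nu$ is odd.

Finally let $\nu$ be even and $s=0$, and put $\phi(T)=\int_1^Tb\,(v-v(1))\,dT$. Then $m\Lambda_0=\|Z^{-1}\|^{-2}$. In the variable $T$, the kernel of $Z^{-1}$ is
$$\sigma^{-1}\alpha(T)^{-1}e^{\zeta(\phi(T')-\phi(T))}b(T')^{1/2}1_{T'<T}.$$
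On $T'\le T$ the function $\phi(T')-\phi(T)$ is at most $C-|T-T'|$. It has a strict maximum $S/2=\phi(-1)$ at $(T',T)=(-1,1)$.

The restriction of the kernel to $T'<0<T$ has rank one. By Laplace's method its norm is $e^{S\zeta/2}$ times a smooth positive function of $(y,\gamma,\sigma)$. By Schur's test the rest is $O(e^{(S/2-\epsilon)\zeta})$, also after applying $\partial_y$, $\gamma\partial_\gamma$, $\sigma\partial_\sigma$. Perturbation theory for the simple top singular value completes the proof. ∎
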